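\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\spl}{\mathsf{s}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dt}{dot}
\DeclareMathOperator{\HOM}{HOM}

\begin{document}

\title[Foamation by colorings]{A short proof that Khovanov homology is a skew Howe $2$-representation}
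\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lauda, Queffelec and Rose proved that the foam $2$-categories behind Khovanov homology and $\fsl_3$ link homology are $2$-representations of categorified quantum $\fsl_m$. We give a short proof, over the integers and with all deformation parameters. Sweeping a ladder foam from bottom to top turns the state sum for closed foams into an explicit matrix, and every linear relation among these matrices holds among the foams. The relations of the categorified quantum group then follow from divided differences and the residue theorem. One computation covers all weights and all the foam theories, and it applies to $\fgl_n$ foams for every $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Link homology and categorified quantum groups}

Skew Howe duality lets $U_q(\fsl_m)$ act on the sum of the spaces $\bigwedge^{a_1}\C^n_q\otimes\dots\otimes\bigwedge^{a_m}\C^n_q$ with $\sum a_i=N$. The Chevalley generators act by webs shaped like ladders~\cite{CKM}. Lauda, Queffelec and Rose~\cite{LQR} categorified this action for $n=2,3$. Their main theorem says that the ladders extend to $2$-functors, called foamation, from the categorified quantum group $\cU_Q(\fsl_m)$ to the foam $2$-categories in which link homology is built. For $n=2$ these are the foams of Blanchet~\cite{Bl} and of Clark, Morrison and Walker~\cite{CMW}, and for $n=3$ those of Khovanov~\cite{Kh} and Mackaay and Vaz~\cite{MV}. The $2$-functors extend to divided powers and carry Rickard complexes to the complexes of crossings.

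This article gives a short proof of these statements, in Theorem~\ref{thm:main} and Propositions~\ref{prop:div} and~\ref{prop:link}.

\subsection{Earlier proofs}

The $2$-functors are easy to write down, and the work lies in checking the relations. For $n=3$ this was done modulo $2$ by Mackaay~\cite{Mac}, and integrally, independently of~\cite{LQR}, by Mackaay, Pan and Tubbenhauer~\cite{MPT}. The proof in~\cite{LQR} first shortens the list of relations by a theorem of Cautis and Lauda~\cite{CL}; Brundan~\cite{Br} later found another such reduction. The hypotheses of that theorem are then verified by manipulating foams, weight by weight and separately for each foam theory.

Queffelec and Rose~\cite{QR} extended the result to all $n$ by computing with a longer list of foam relations. Robert and Wagner~\cite{RW} showed that their evaluation formula satisfies that list. One can also combine the action on flag varieties of Khovanov and Lauda~\cite{KL} with the recent equivalence between foams and singular Soergel bimodules~\cite{KRW}, which moves the verification to bimodules.

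\subsection{Foams as matrices}

The value of a closed foam is a sum over colorings by pigments $1,\dots,n$. Each term involves Euler characteristics and a sign that counts circles of seams. The sign is not local, and this is the obstacle to using the sum on foams with boundary.

In a ladder foam, however, the facets containing a given pigment form a disjoint union of squares. The relevant seams are therefore embedded plane curves, and the parity of the number of circles is the parity of a rotation number. The Euler characteristics are rotation numbers of the same curves. So the whole term is a product of factors $(x_p-x_q)^{\pm1}$, one for each local extremum of a certain kind. The matrices of the generators can be read off at once, and they satisfy the relations of $\cU_Q(\fsl_m)$ by elementary algebra. We check the full list of relations and use neither \cite{CL} nor \cite{Br}. We need no web decompositions, no bounds on morphism spaces and no division into cases by weight.

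\subsection{Sources of the ideas}

The state sum is that of Robert and Wagner~\cite{RW}; versions for $\fsl_3$ appear in \cite{KR,AK}. Splitting foams by pigments goes back to Bar-Natan and Morrison~\cite{BNM} and to Rose and Wedrich~\cite{RoW}. Khovanov and Robert~\cite{KR} assign to an unoriented foam with boundary a vector indexed by boundary colorings. Our matrices resemble the fixed point localization of the bimodule maps in~\cite{KL}, and decomposing a categorical action by the eigenvalues of the dots is the method of \cite{Web,BSW}. The generating foams, their signs and the exponent $\kappa$ below come from~\cite{LQR}. What we add is Proposition~\ref{prop:key}, which links foams directly to these matrices, and the proof that results.

\section{Categorified quantum groups}

Fix $m\ge2$ and a commutative ring $\Bbbk$. Labels $i,j,k$ lie in $\{1,\dots,m-1\}$, the $\alpha_i$ are the simple roots, and a weight $\lambda$ has coordinates $\lambda_i=(\alpha_i,\lambda)$. As in~\cite{LQR}, the scalars $Q$ are $t_{i,i-1}=-1$ and $t_{ij}=1$ otherwise. Diagrams are read from right to left and from bottom to top. We write $y_r$ for a dot on the $r$th upward strand from the left, and $\tau_r$ for the crossing of strands $r$ and $r+1$.

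\begin{defn}[\cite{KL,CL}]
The graded additive $\Bbbk$-linear $2$-category $\cU_Q(\fsl_m)$ has the weights as objects. Its $1$-morphisms are generated by $\cE_i\one_\lambda\colon\lambda\to\lambda+\alpha_i$ and $\cF_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$. Its $2$-morphisms are generated by
\begin{align*}
&y\colon\cE_i\to\cE_i\ \text{ of degree }2, &&\tau\colon\cE_i\cE_j\to\cE_j\cE_i\ \text{ of degree }-(\alpha_i,\alpha_j),\\
&\eta\colon\one_\lambda\to\cF_i\cE_i\one_\lambda, &&\eps'\colon\cF_i\cE_i\one_\lambda\to\one_\lambda\ \text{ of degree }1+\lambda_i,\\
&\eta'\colon\one_\lambda\to\cE_i\cF_i\one_\lambda, &&\eps\colon\cE_i\cF_i\one_\lambda\to\one_\lambda\ \text{ of degree }1-\lambda_i.
\end{align*}
Define the sideways crossings
\begin{align*}
\sigma&=(\cF_i\cE_j\eps)(\cF_i\tau\cF_i)(\eta\cE_j\cF_i)\colon\cE_j\cF_i\to\cF_i\cE_j,\\
\sigma'&=(\eps'\cE_j\cF_i)(\cF_i\tau\cF_i)(\cF_i\cE_j\eta')\colon\cF_i\cE_j\to\cE_j\cF_i,
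\end{align*}
and the bubbles $b_\ell=\eps'y^{\ell-\lambda_i-1}\eta$ and $b'_\ell=\eps y^{\ell+\lambda_i-1}\eta'$, whenever the exponent is nonnegative. The remaining $b_\ell,b'_\ell$ with $\ell\ge0$, the fake bubbles, are defined recursively by $b_0=b'_0=1$ and $(\sum b_\ell t^\ell)(\sum b'_\ell t^\ell)=1$. The relations are as follows.
\begin{enumerate}[(U1)]
\item The pairs $(\eta,\eps)$ and $(\eta',\eps')$ satisfy the zigzag identities.
\item The mates of $y$ under these two adjunctions agree. The two mates of $\tau$ differ by the sign $t_{ij}/t_{ji}$.
\item On $\cE_i\cE_j$ we have $\tau y_1-y_2\tau=y_1\tau-\tau y_2=\delta_{ij}$, and $\tau^2$ is $0$, $t_{ij}y_1+t_{ji}y_2$ or $1$ according as $|i-j|$ is $0$, $1$ or larger. On $\cE_i\cE_j\cE_k$, the difference $\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ is $t_{ij}$ if $i=k=j\pm1$, and $0$ otherwise.
\item For $i\ne j$ we have $\sigma'\sigma=t_{ij}$ and $\sigma\sigma'=t_{ij}$.
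\item The bubbles $b_\ell$ and $b'_\ell$ are $0$ for $\ell<0$ and $1$ for $\ell=0$.
\item On $\cE_i\one_\lambda$, the curl $(\cE_i\eps)(\tau\cF_i)(\cE_i\eta')$ is $0$ if $\lambda_i>0$ and $-1$ if $\lambda_i=0$. On $\one_\lambda\cE_i$, the curl $(\eps'\cE_i)(\cF_i\tau)(\eta\cE_i)$ is $0$ if $\lambda_i<0$ and $1$ if $\lambda_i=0$.
\item On $\cE_i\cF_i\one_\lambda$ and $\cF_i\cE_i\one_\lambda$ respectively,
\[
1+\sigma'\sigma=\sum_{d+\ell+e=\lambda_i-1}y^d\eta'\,b_\ell\,\eps y^e,\qquad
1+\sigma\sigma'=\sum_{d+\ell+e=-\lambda_i-1}y^d\eta\,b'_\ell\,\eps'y^e .
\]
\end{enumerate}
\end{defn}

This is the definition used in~\cite{LQR}, with the downward dots and crossings eliminated by (U2). The divided power $\cE_i^{(k)}$ is the shifted image of the idempotent $e_k=y_1^{k-1}y_2^{k-2}\cdots y_{k-1}\,\tau_{w_0}$ on $\cE_i^k$, where $w_0$ is the longest permutation, and $\cF_i^{(k)}$ is its adjoint. Adjoining these gives the $2$-category $\check\cU_Q(\fsl_m)$.

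\section{Foams and foamation}

\subsection{Foam 2-categories}

Foams lie in a cube. Their horizontal slices are webs, which are read from right to left and have their endpoints numbered from front to back.

The facets of a \emph{$\fgl_n$ foam} are oriented and labeled by $1,\dots,n$. Along a seam, two \emph{thin} facets labeled $a$ and $b$ continue as a \emph{thick} facet labeled $a+b$. Their coorientation distinguishes a \emph{front} and a \emph{back} thin facet. At a singular vertex three sheets, front, middle and back, merge in the two possible orders. Facets labeled $1$ may carry dots.

Put $P(z)=\prod_{p=1}^n(z-x_p)$ and $R=\Z[x_1,\dots,x_n]^{\mathfrak S_n}$, with $\deg x_p=2$. In each theory below a dot is a root of $P$. To \emph{cut a neck with sign $\pm$} is to replace an annulus by two discs decorated with $\pm(P(y)-P(y'))/(y-y')$, where $y$ and $y'$ are dots on the two discs. Closed foams are evaluated by the following rules.
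\begin{itemize}
\item \emph{Blanchet foams} ($n=2$) are $\fgl_2$ foams. Necks labeled $1$ are cut with sign $+$, and spheres with $0,1$ dots have values $0,1$. A neck labeled $2$ is cut at the cost of $-1$, and a sphere labeled $2$ has value $-1$. A theta foam with $(0,1)$ or $(1,0)$ dots on its front and back facets has value $1$ or $-1$ respectively, and with $(0,0)$ or $(1,1)$ dots it has value $0$.
\item \emph{$\fsl_3$ foams} ($n=3$) have unlabeled facets and no singular vertices. The three facets at a seam induce the same orientation on it and are cyclically ordered. Necks are cut with sign $-$, and spheres with $0,1,2$ dots have values $0,0,-1$. A theta foam with at most two dots per facet has value $\pm1$ if the numbers of dots, in cyclic order, are an even or odd permutation of $(0,1,2)$, and value $0$ otherwise.
\item \emph{CMW foams} ($n=2$) are surfaces with seams, where a fringe marks the front side of each seam. We adjoin $\omega$ with $\omega^2=-1$. Necks and spheres are treated like those labeled $1$ above, and a dot crosses a seam by $y\mapsto x_1+x_2-y$. A seam bounding an empty disc on its back or front side is erased at the cost of $\omega$ or $\omega^{-1}$ respectively.
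\end{itemize}
These rules evaluate every closed foam: cut the necks alongside each seam and then reduce the genus.

\begin{defn}[\cite{Bl,Kh,MV}]\label{def:foam}
Fix $N>0$ and a graded $R\otimes\Bbbk$-algebra $S$. The foam $2$-category of a theory has as objects the sequences $a\in\{0,\dots,n\}^m$ with sum $N$, and a zero object. Its $1$-morphisms are formal sums of shifted webs. Its $2$-morphisms are matrices of $S$-linear combinations of foams of the appropriate degree, modulo the \emph{closure relation}: $\sum s_kF_k=0$ whenever $\sum s_k\langle F_k\cup G\rangle=0$ for every foam $G$ that closes the common boundary.
\end{defn}

In~\cite{LQR}, $S=R\otimes\Bbbk$ for $n=3$ and $S=R/(x_1+x_2)\otimes\Bbbk$ for $n=2$, and the parameters are written as dotted spheres.

\begin{rem}
These categories also have presentations by local relations, which are the ones displayed in~\cite{LQR} and, for CMW foams, the original definition. Their equivalence with Definition~\ref{def:foam} is a standard fact about foams. If the local relations write the identity of the closed web $\partial F$ as a sum $\sum U_kV_k$ of foams through the empty web, then $F=\sum\langle V_kF\rangle U_k$, so they imply the closure relation.

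For $\fsl_3$ such an expression exists by induction. A nonempty closed web contains a circle, a digon or a square, and the neck-cutting, tube and rocket relations remove these \cite[Lemma 3.5]{MN}. For Blanchet foams see \cite{EST,BHPW}. The CMW curves that we meet come from closed $\fgl_2$ webs. On each side of a circle, as many $2$-labeled edges arrive as leave, so the disorientation marks cancel in pairs and neck-cutting applies.
\end{rem}

\subsection{State sums}

A \emph{coloring} $c$ of a $\fgl_n$ web or foam gives each edge or facet labeled $a$ a set of $a$ \emph{pigments} from $\{1,\dots,n\}$, so that every thick set is the disjoint union of its two thin sets. For a colored foam $H$ we use the following notation.
\begin{itemize}
\item $H_p$ is the surface formed by the facets containing $p$.
\item $H_{pq}$ is the surface formed by the facets containing exactly one of $p$ and $q$.
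\item $\gamma_{pq}$ is the curve formed by the seams with $p$ in the front facet and $q$ in the back facet. It is oriented as part of the boundary of $H_p\cap H_q$.
\item $\dt(c)$ is the product of one factor $x_p$ for each dot on a facet colored $\{p\}$.
\end{itemize}
Writing $|\gamma|$ for the number of circles of $\gamma$, we set for closed $H$
\begin{equation}\label{eq:gl}
\langle H\rangle=\sum_c\dt(c)\prod_{p<q}(-1)^{\chi(H_q)/2+|\gamma_{qp}|}\,(x_p-x_q)^{-\chi(H_{pq})/2}.
\end{equation}
Up to a sign independent of $c$, this is the formula of Robert and Wagner, who prove that it lies in $R$~\cite{RW}. It defines the $2$-category of $\fgl_n$ foams for every $n$. (One may allow symmetric polynomials on all facets; this changes nothing below.)

A coloring of an $\fsl_3$ or CMW foam gives each facet one pigment, with distinct pigments around each seam. For $\fsl_3$, let $H_{pq}$ consist of the facets colored $p$ or $q$. Let $\nu$ count the \emph{negative} seams, those whose pigments read $(3,2,1)$ in cyclic order. For CMW foams, let $H_{12}=H$ and let $\Sigma_2$ be the part colored $2$. We set, respectively,
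\begin{align}
\langle H\rangle&=\sum_c\dt(c)\,(-1)^{\nu}\prod_{(p,q)=(1,2),(2,3),(3,1)}(x_p-x_q)^{-\chi(H_{pq})/2},\label{eq:sl3}\\
\langle H\rangle&=\sum_c\dt(c)\,\omega^{\chi(\Sigma_2)}(-1)^{|\gamma_{21}|}(x_1-x_2)^{-\chi(H)/2}.\label{eq:cmw}
\end{align}

\begin{lem}
Formula \eqref{eq:gl} with $n=2$, formula \eqref{eq:sl3} and formula \eqref{eq:cmw} evaluate closed Blanchet, $\fsl_3$ and CMW foams.
\end{lem}

\begin{proof}
We check the rules. Those on dots are clear. Cutting a neck colored $p$ adds $2$ to the Euler characteristic of each surface containing it. This divides the summand by $\pm P'(x_p)$, with the sign of the theory. Since $(P(y)-P(y'))/(y-y')$ equals $\delta_{pq}P'(x_p)$ at $(x_p,x_q)$, neck-cutting follows. Likewise a sphere with $d$ dots has value $\pm\sum_px_p^d/P'(x_p)$, which is $0$ for $d<n-1$ and $\pm1$ for $d=n-1$. The rules for facets labeled $2$ come from the factor $(-1)^{\chi(H_2)/2}$.

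The two kinds of theta foam have the values
\[
\frac{x_2^{d}x_1^{e}-x_1^{d}x_2^{e}}{x_1-x_2},\qquad
\frac{\sum_{\pi\in\mathfrak S_3}\sgn(\pi)\,x_{\pi(1)}^dx_{\pi(2)}^ex_{\pi(3)}^f}{(x_1-x_2)(x_2-x_3)(x_3-x_1)},
\]
as required. Finally, a CMW seam with a disc on its back side contributes $\omega$ if the disc is colored $2$, and $-\omega^{-1}=\omega$ if it is colored $1$. A disc on the front side gives $-\omega$ or $\omega^{-1}$, which again agree.
\end{proof}

In every theory the degree of a foam $F$ can be computed from any coloring as
\begin{equation}\label{eq:deg}
\deg F=2\,\#\{\text{dots}\}+\sum_{p<q}\bigl(\tfrac12s_{pq}-\chi(F_{pq})\bigr),
\end{equation}
where $s_{pq}$ counts the vertical boundary intervals of $F_{pq}$.

\subsection{Foamation}

Send a weight $\lambda$ to the object $a$ with $a_{i+1}-a_i=\lambda_i$, or to zero if there is none. Send $\cE_i\one_\lambda$ to the ladder with $m$ leftward uprights and one rung, labeled $1$, that leaves the $i$th upright and joins the $(i+1)$st. For $\cF_i\one_\lambda$ the rung goes from the $(i+1)$st upright to the $i$th. Edges labeled $0$ are erased.

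To a diagram $D$ we attach a $\fgl_n$ foam $[D]$ by composing the following movies. It is zero if some region of $D$ is sent to zero.
\begin{itemize}
\item $[y]$ is a dot on the rung.
\item For $i\ne j$, $[\tau]$ slides the two rungs past each other. If $|i-j|=1$, their endpoints on the common upright pass through each other.
\item For $i=j$, $[\tau]=\spl_2\sm_2$. Here $\sm_k$ fuses $k$ consecutive parallel rungs into one rung labeled $k$. It reassociates their endpoints so that they leave one upright and reach the other as a single edge, and then collapses the digons between them. The foam $\spl_k$ is $\sm_k$ run backwards.
\item $[\eta]$ splits an edge labeled $1$ off the $i$th upright by opening a digon, and zips it onto the $(i+1)$st. For $[\eta']$, exchange the two uprights. The foams $[\eps']$ and $[\eps]$ are $[\eta]$ and $[\eta']$ run backwards.
\end{itemize}
Let $\sgn(D)$ be the product of a factor $(-1)^{a_i+1}$ for each $\eta$ in $D$ and a factor $(-1)^{a_i}$ for each $\eps$, where $a$ labels the region outside the cup or cap.

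For $n=2,3$, let $F^{(n)}$ be the union of the facets of $F$ labeled $n$, and let $\overline F$ be the result of deleting them. For $n=2$ we keep the seams, with their front sides marked, and obtain a CMW foam. For $n=3$ we reverse the facets labeled $2$ and obtain an $\fsl_3$ foam. We take the hand rule for which the cyclic order at its seams is (front, back, thick); theta foams then have the same values as in~\cite{LQR}. The number
\[
\kappa(F)=\chi(F^{(n)})-\chi(F^{(n)}\cap\text{top of the cube})
\]
is additive under both compositions, by inclusion and exclusion.

\begin{thm}\label{thm:main}
For all $m$, $N$ and $S$, each of the following assignments is a $2$-representation of $\cU_Q(\fsl_m)$.
\begin{enumerate}[(a)]
\item $\Phi(D)=\sgn(D)\,[D]$ in $\fgl_n$ foams, and in particular in Blanchet foams.
\item $\Phi(D)=\sgn(D)\,(-1)^{\kappa[D]}\,\overline{[D]}$ in $\fsl_3$ foams.
\item $\Phi(D)=\sgn(D)\,\omega^{\kappa[D]}\,\overline{[D]}$ in CMW foams.
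\end{enumerate}
\end{thm}

Parts (a), for $n=2$, and (b) are the $2$-functors $\Phi_2$ and $\Phi_3$ of~\cite{LQR}. In (c) the cups and caps are normalized differently from theirs. We prove the theorem in Section~\ref{sec:rel}, after replacing foams by matrices.

\subsection{The matrix of a foam}

Call a $\fgl_n$ foam \emph{directed} if all edges of all its horizontal slices point leftward. The foams $[D]$, $\sm_k$ and $\spl_k$ are directed. We take the seams to be vertical near the top and bottom, with finitely many local extrema of the height.

Let $F$ be directed and colored. Each slice of $F_p$ consists of disjoint arcs running from the right side to the left side. Hence \emph{$F_p$ is a disjoint union of squares}, with horizontal position and height as coordinates. In these squares, $F_p\cap F_q$ is a region with frontier $\gamma_{pq}\sqcup\gamma_{qp}$. Call a local extremum of $\gamma_{pq}$ \emph{active} if this region lies above it, and put
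\begin{gather*}
\rho_{pq}=\#\{\text{active minima of }\gamma_{pq}\}-\#\{\text{active maxima of }\gamma_{pq}\},\\
w(F,c)=\dt(c)\prod_{p\ne q}(x_p-x_q)^{\rho_{pq}}.
\end{gather*}

For $F\colon W\to W'$, let $M(F)$ be the matrix over $\Q(x_1,\dots,x_n)$ whose columns and rows are the colorings of $W$ and $W'$. Each entry is the sum of $w(F,c)$ over the colorings $c$ with the given boundary. The weights multiply under gluing, so $M$ respects both compositions.

In the next lemma and proposition, the coloring of the boundary and all data outside the cube are fixed, while $F$ and $c$ vary. We write $\doteq$ for equality up to an additive constant that depends only on the fixed data.

\begin{lem}\label{lem:top}
Let $F$ be directed and colored.
\begin{enumerate}[(i)]
\item $\chi(F_p)\doteq0$, \ $\chi(F_p\cap F_q)\doteq\rho_{pq}+\rho_{qp}$, \ and $\chi(F_{pq})\doteq-2(\rho_{pq}+\rho_{qp})$.
\item Close up the disjoint union of some of the curves $\gamma_{pq}$ by fixed oriented arcs. Modulo $2$, the number of circles is $\doteq$ the sum of the corresponding $\rho_{pq}$.
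\item Modulo $2$, the number of singular vertices with given pigments $p,q,r$ in the front, middle and back sheets is $\doteq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The boundary determines the number of squares. Sweep the closed region $F_p\cap F_q$ upward. An active minimum adds a $0$-cell, an active maximum adds a $1$-cell, and the other extrema do not change the homotopy type. Finally,
\begin{equation}\label{eq:ie}
\chi(F_{pq})=\chi(F_p)+\chi(F_q)-2\chi(F_p\cap F_q)+\chi(\gamma_{pq}\sqcup\gamma_{qp}),
\end{equation}
and the last term is half the number of endpoints.

(ii) Draw each $\gamma_{pq}$ in its own copy of the squares of $F_p$. Place all these squares disjointly in the plane, and draw the closing arcs outside them once and for all, with transverse double points. The rotation number of the resulting curve is the signed count of the points where its tangent points to the right. Inside the squares these are the active extrema, so the rotation number is $\doteq\sum\rho_{pq}$.

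By Whitney's parity rule~\cite{Wh}, it is congruent modulo $2$ to the number of circles plus the number of double points. Indeed, smoothing a double point preserves the rotation number and changes the number of circles by one, and an embedded circle has rotation number $\pm1$. The double points all lie on the fixed arcs.

(iii) In the squares of $F_q$, the curves $\gamma_{pq}$ and $\gamma_{qr}$ meet exactly at these vertices, and they cross there. The parity of the number of crossings of two curves in a disc depends only on their endpoints.
\end{proof}

\begin{prop}\label{prop:key}
Let $F_k\colon W\to W'$ be directed foams and $z_k\in\Z$, with $\sum z_kM(F_k)=0$. Then $\sum z_kF_k=0$ in $\fgl_n$ foams. For $n=3$ we also have $\sum z_k(-1)^{\kappa(F_k)}\overline{F_k}=0$, and for $n=2$ we also have $\sum z_k\omega^{\kappa(F_k)}\overline{F_k}=0$.
\end{prop}

\begin{proof}
Fix a closure $G$ and a coloring of $G$. By Lemma~\ref{lem:top}(i) and (ii), the summand of \eqref{eq:gl} for $F\cup G$ is a constant times
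\[
\dt(c)\prod_{p<q}(-1)^{\rho_{qp}}(x_p-x_q)^{\rho_{pq}+\rho_{qp}}=w(F,c).
\]
Summing over colorings shows that $\langle F\cup G\rangle$ is a linear function of $M(F)$, with coefficients independent of $F$. The closure relation now gives the first claim. For the other two it suffices, in the same way, to show that the summand for $\overline F\cup G$ is a constant times $(-1)^{\kappa(F)}w(F,c)$ or $\omega^{-\kappa(F)}w(F,c)$.

For $n=2$, the foams $F$ and $\overline F$ have the same colorings, and $\chi(\Sigma_2)\doteq\chi(F_2)-\chi(F_1\cap F_2)\doteq-\kappa(F)$. The other factors of \eqref{eq:cmw} give $w(F,c)$ as before.

For $n=3$, identify the colorings of $F$ and $\overline F$ by replacing each pair of pigments with the missing one. The surfaces $F_{pq}$ then correspond. Comparing \eqref{eq:sl3} with $w(F,c)$, we must show
\begin{equation}\label{eq:parity}
\nu+\kappa(F)\doteq\rho_{21}+\rho_{32}+\rho_{13}\pmod 2 .
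\end{equation}
Let $\Gamma$ consist of the negative seams of $\overline F\cup G$ and the boundary circles of the oriented surface $F^{(3)}$. Inside $F$, orient each seam as the boundary of its thick facet. Modulo $2$ we have $|\Gamma|\equiv\nu+\chi(F^{(3)})\doteq\nu+\kappa(F)$.

Denote a seam of $F$ by its front and back pigments, as in $p|q$ or $p|qr$. A seam $p|q$ is negative exactly when $(p,q)$ is one of $(2,1)$, $(3,2)$, $(1,3)$. A seam $p|qr$ or $pq|r$ bounds $F^{(3)}$, and it lies in exactly one of $\gamma_{21},\gamma_{32},\gamma_{13}$. So, away from $\partial F$, the curves $\Gamma\cap F$ and $\gamma_{21}\sqcup\gamma_{32}\sqcup\gamma_{13}$ run over the same seams, once each. They can differ only at a singular vertex, where the four seams are $p|q$, $q|r$, $p|qr$ and $pq|r$.

If $(p,q,r)$ is an even permutation, both curves just join $p|qr$ to $pq|r$. If it is odd, then $\Gamma$ joins $p|q$ to $q|r$ and $p|qr$ to $pq|r$, whereas the $\gamma$'s join $p|q$ to $p|qr$ and $q|r$ to $pq|r$. Both pairings respect orientations, so switching between them changes the number of circles by one. By Lemma~\ref{lem:top}(iii), the number of switches has constant parity. After all of them we have $\gamma_{21}\sqcup\gamma_{32}\sqcup\gamma_{13}$, closed up by fixed arcs in $G$ and $\partial F$, together with fixed circles. Lemma~\ref{lem:top}(ii) gives \eqref{eq:parity}.
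\end{proof}

We now compute $M(D):=\sgn(D)M([D])$ on the generators. A \emph{state} $A=(A_1,\dots,A_m)$ lists the pigments on the uprights. A colored ladder is a state at its right end together with a word in letters $\cE_i^p$ and $\cF_i^p$. The letter $\cE_i^p$ moves $p$ from $A_i$ to $A_{i+1}$ and is allowed only if $p\in A_i\setminus A_{i+1}$; the letter $\cF_i^p$ does the reverse. Two consecutive letters can be interchanged if their pigments differ or their labels differ by more than $1$.

For a letter with label $i$ and pigment $p$, the sets $B_i=A_i\setminus\{p\}$ and $B_{i+1}=A_{i+1}\setminus\{p\}$ are the same on both sides of it. Put
\[
u=(-1)^{|B_i|}\prod_{q\in B_{i+1}}(x_p-x_q),\qquad v=\prod_{q\in B_i}(x_q-x_p).
\]

\begin{lem}\label{lem:table}
The dot multiplies $\cE_i^p$ by $x_p$. The crossings act by
\[
\cE_i^p\cE_i^q\mapsto\frac{\cE_i^p\cE_i^q+\cE_i^q\cE_i^p}{x_p-x_q},\qquad
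\cE_i^p\cE_j^q\mapsto\phi_{ij}(p,q)\,\cE_j^q\cE_i^p\quad(i\ne j),
\]
where $\phi_{ij}(p,q)$ is $x_p-x_q$ if $j=i+1$, is $1-\delta_{pq}$ if $j=i-1$, and is $1$ otherwise. A cup or cap joins two letters of the same pigment, and the entries of $\eta,\eps,\eta',\eps'$ are $u,u^{-1},v,v^{-1}$. Each generating foam has the degree of its generator.
\end{lem}

\begin{proof}
We list the extrema. All other seams move monotonically.
\begin{itemize}
\item A foam between $\cE_i^p\cE_{i+1}^q$ and $\cE_{i+1}^q\cE_i^p$ can be colored only if $p\ne q$. In the second ladder, but not the first, the rung pigments travel together along the $(i+1)$st upright, with $p$ arriving from the front and $q$ leaving to the back. So $\gamma_{pq}$ has an active minimum in the foam from the first ladder to the second, and an inactive maximum in the reverse foam.
\item In $\sm_k$, let $p$ and $q$ be the pigments of two rungs, with $p$ to the left. They are separated by one collapsing digon, in which $p$ is in front. This gives an active maximum of $\gamma_{pq}$. In $\spl_k$ it becomes an inactive minimum.
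\item In $[\eta]$, the digon gives an inactive minimum of $\gamma_{qp}$ for each $q\in B_i$, and the zip gives an active minimum of $\gamma_{pq}$ for each $q\in B_{i+1}$. In $[\eta']$ the same curves have minima, with active and inactive exchanged. Running a movie backwards turns active minima into inactive maxima, and inactive minima into active maxima.
\end{itemize}
Since $\eta$ and $\eps$ both carry the sign $(-1)^{|B_i|}$, the entries follow.

For the degrees, add the upward and downward sweeps of $F_p\cap F_q$ and substitute in \eqref{eq:ie}. This shows that each extremum contributes $+1$ or $-1$ to \eqref{eq:deg}, according as the region is convex or concave there. The list above gives $-(\alpha_i,\alpha_j)$ for $\tau$. It gives $|B_{i+1}|-|B_i|=1+\lambda_i$ for $\eta$ and $\eps'$, and $|B_i|-|B_{i+1}|=1-\lambda_i$ for $\eta'$ and $\eps$.
\end{proof}

\subsection{Checking the relations}\label{sec:rel}

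\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assignments respect compositions and degrees. By Proposition~\ref{prop:key}, it remains to check (U1)--(U7) for the matrices $M(D)$, which we denote simply by $D$. A diagram with a region sent to zero has no colorings, so such weights need no separate treatment.

Consider a letter with label $i$ and pigment $p$, and another letter $\cE_j^q$ with which it can be interchanged. Applying $\cE_j^q$ to the state multiplies $u$ and $v$ by the following factors:
\begin{equation}\label{eq:uv}
\begin{array}{c|cccc}
 &j=i+1&j=i&j=i-1&|i-j|>1\\ \hline
u&(x_p-x_q)^{-1}&x_q-x_p&-1&1\\
v&1&(x_q-x_p)^{-1}&x_q-x_p&1
\end{array}
\end{equation}
In particular, $u/v$ is multiplied by $(x_p-x_q)^{(\alpha_i,\alpha_j)}$.

\begin{itemize}
\item \emph{Relations (U1) and (U2).} A zigzag has entries $u/u$ or $v/v$, and both mates of a dot multiply by $x_p$. An entry of the first mate of $\tau$ is the entry of $\tau$, multiplied by $u$ on the two incoming strands and divided by $u$ on the two outgoing ones. The second mate has $v$ in place of $u$. For the term $\cE_i^p\cE_i^q\mapsto\cE_i^p\cE_i^q$ these factors cancel. When the two letters are interchanged, the ratio of the mates is
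\[
(x_p-x_q)^{(\alpha_i,\alpha_j)}(x_q-x_p)^{-(\alpha_i,\alpha_j)}=t_{ij}/t_{ji}.
\]

\item \emph{Relation (U3).} Regard a vector for $\cE_i^k$ as a function of the distinct values $(x_{p_1},\dots,x_{p_k})$. Then $y_r$ multiplies by the $r$th variable and $\tau_r$ is the $r$th divided difference. This gives the relations in which all labels agree. For $i\ne j$, dots slide through crossings, and $\phi_{ij}(p,q)\phi_{ji}(q,p)$ is $t_{ij}x_p+t_{ji}x_q$ or $1$. This gives the relation for $\tau^2$.

Now consider the braid relation. If the three labels are distinct, both sides are the same product of three $\phi$'s. If $i=j\ne k$ or $i\ne j=k$, the strand with the odd label crosses the other two. It contributes a factor symmetric in their pigments, which commutes with the divided difference.

There remains $\cE_i^p\cE_j^r\cE_i^q$ with $j\ne i$. Here $p\ne q$, because $\cE_j^r$ cannot both return $q$ to $A_i$ and remove it from $A_{i+1}$. On both sides, the coefficient of $\cE_i^q\cE_j^r\cE_i^p$ is $\phi_{ij}(p,r)\phi_{ji}(r,q)/(x_p-x_q)$. The coefficients of $\cE_i^p\cE_j^r\cE_i^q$ differ by
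\[
\frac{\phi_{ij}(p,r)\phi_{ji}(r,p)-\phi_{ij}(q,r)\phi_{ji}(r,q)}{x_p-x_q},
\]
which is $t_{ij}$ if $|i-j|=1$ and $0$ otherwise.

\item \emph{Relation (U4).} Suppose that $\cF_i^p$ and $\cE_j^q$ can be interchanged. Then $\sigma$ interchanges them, with the entry of $\tau$ on $\cE_i^p\cE_j^q$ times the factor for $u$ in \eqref{eq:uv}. So does $\sigma'$, with the entry of $\tau$ on $\cE_j^q\cE_i^p$ divided by the factor for $v$. Hence
\begin{equation}\label{eq:side}
\sigma(\cE_j^q\cF_i^p)=\begin{cases}t_{ij}\,\cF_i^p\cE_j^q&i\ne j,\\-\cF_i^p\cE_j^q&i=j,\end{cases}
\qquad\sigma'(\cF_i^p\cE_j^q)=\cE_j^q\cF_i^p .
\end{equation}
For $i\ne j$ this covers all colorings, since neither word is allowed when $p=q$ and $|i-j|=1$.
\end{itemize}

For the remaining relations, fix $i$ and the state $A$ of the region labeled $\lambda$. Put
\[
X=A_i\setminus A_{i+1},\quad Y=A_{i+1}\setminus A_i,\quad f(z)=\prod_{r\in A_i}(z-x_r),\quad g(z)=\prod_{r\in A_{i+1}}(z-x_r).
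\]
Then $g/f$ has simple poles at the $x_q$ with $q\in X$, and simple zeros at the $x_p$ with $p\in Y$. With $s=(-1)^{a_i}$, the entries of the cups and caps in this region are
\[
\eta=-s\,g(x_q),\quad\eps'=\frac{-s}{f'(x_q)}\quad(q\in X),\qquad
\eta'=s\,f(x_p),\quad\eps=\frac{s}{g'(x_p)}\quad(p\in Y).
\]
Write $[h]$ for the sum of the finite residues of a rational function $h(z)$. By the residue theorem, it is the coefficient of $z^{-1}$ in the expansion of $h$ at infinity.

\begin{itemize}
\item \emph{Relation (U5).} We have
\[
\eps'y^d\eta=\sum_{q\in X}\frac{x_q^d\,g(x_q)}{f'(x_q)}=[z^dg/f],\qquad\eps y^d\eta'=[z^df/g].
\]
So the bubbles are the coefficients of the expansions
\[
g/f=\sum_\ell b_\ell z^{\lambda_i-\ell},\qquad f/g=\sum_\ell b'_\ell z^{-\lambda_i-\ell}.
\]
This gives (U5), as $f$ and $g$ are monic. The two series are inverse to each other, so the same expansions give the fake bubbles.

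\item \emph{Relation (U6).} The first curl on $\cE_i^q$, with $q\in X$, and the second on $\cE_i^p$, with $p\in Y$, multiply by
\begin{align*}
\sum_{p\in Y}\frac{f(x_p)}{g'(x_p)(x_q-x_p)}&=-\Bigl[\frac{f}{g\cdot(z-x_q)}\Bigr],\\
\sum_{q\in X}\frac{g(x_q)}{f'(x_q)(x_q-x_p)}&=\Bigl[\frac{g}{f\cdot(z-x_p)}\Bigr].
\end{align*}
The functions in brackets have leading terms $z^{-\lambda_i-1}$ and $z^{\lambda_i-1}$, which gives the required values.

\item \emph{Relation (U7).} On words with two distinct pigments the caps vanish, and \eqref{eq:side} gives $\sigma'\sigma=-1$ and $\sigma\sigma'=-1$. The other words are $\cE_i^p\cF_i^p$ with $p\in Y$ and $\cF_i^q\cE_i^q$ with $q\in X$. Between them, $\sigma$ and $\sigma'$ each use one cup, one cap and the crossing entry $1/(x_q-x_p)$. Thus
\[
\sigma_{qp}=-\frac{g(x_q)}{(x_q-x_p)\,g'(x_p)},\qquad\sigma'_{pq}=\frac{f(x_p)}{(x_p-x_q)\,f'(x_q)} .
\]
For $p,r\in Y$, put
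\[
h(z)=\frac{g(z)}{f(z)(z-x_r)(z-x_p)},\qquad K=\frac{f(x_r)}{g'(x_p)}=(\eta'\eps)_{rp}.
\]
Then $(\sigma'\sigma)_{rp}$ is $K$ times the sum of the residues of $h$ at the $x_q$ with $q\in X$. The function $h$ has a further pole only if $r=p$, and its residue there is $1/K$. Therefore
\[
\delta_{rp}+(\sigma'\sigma)_{rp}=K[h]=K\sum_{d+\ell+e=\lambda_i-1}x_r^d\,b_\ell\,x_p^e .
\]
This is the first identity. Exchanging $f$ with $g$ and $X$ with $Y$ gives the second.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
To explain the signs in $\Phi_3$, \cite{LQR} also introduces an auxiliary category that retains the facets labeled $3$. A closed foam $H$ there has value $(-1)^{\chi(H^{(3)})}\langle\overline H\rangle$. Part (b) shows that $D\mapsto\sgn(D)[D]$ is a $2$-representation on this category modulo the closure relation. For this auxiliary category we do not prove that the closure relation follows from the local ones. Nothing else in this article depends on it.
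\end{rem}

\subsection{Divided powers}

\begin{prop}\label{prop:div}
Each $2$-functor of Theorem~\ref{thm:main} extends to $\check\cU_Q(\fsl_m)$. It sends $\cE_i^{(k)}$ and $\cF_i^{(k)}$ to the ladders with one rung labeled $k$.
\end{prop}

\begin{proof}
By the proof of Lemma~\ref{lem:table}, $M(\sm_k)$ sends $\cE_i^{p_1}\cdots\cE_i^{p_k}$ to the rung colored $\{p_1,\dots,p_k\}$, divided by $\prod_{r<s}(x_{p_r}-x_{p_s})$. The matrix $M(\spl_k)$ sends a set of pigments to the sum of its orderings. So $M(\spl_k\sm_k)$ antisymmetrizes a function and divides by the Vandermonde determinant. This is the classical formula for the longest divided difference $M(\tau_{w_0})$.

Put $\iota=y_1^{k-1}\cdots y_{k-1}\spl_k$. Then $M(\iota\,\sm_k)=M(e_k)$, and $M(\sm_k\iota)=1$ by the expansion of the Vandermonde determinant. By Proposition~\ref{prop:key}, $\Phi(e_k)$ splits through the rung labeled $k$. The foam $\sm_k$ has degree $-\binom k2$, which accounts for the shift in the divided power. Taking mates gives the statement for $\cF_i^{(k)}$.
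\end{proof}

\section{Applications}

We finish by recovering link homology. Let $\Phi$ be the $2$-functor to Blanchet foams for $n=2$, or to $\fsl_3$ foams for $n=3$. When $\lambda_i=0$, the Rickard complex and its inverse are
\[
\cT_i=\bigl(\one\xrightarrow{\ \eta\ }\cF_i\cE_i\{1\}\to\cF_i^{(2)}\cE_i^{(2)}\{2\}\to\cdots\bigr),\qquad
\cT_i^{-1}=\bigl(\cdots\to\cF_i\cE_i\{-1\}\xrightarrow{\ \eps'\ }\one\bigr).
\]
For a braid word $\beta$ on $k$ strands, let $\cT_\beta$ be the corresponding product.

To close the braid, take $m=2k$, $N=nk$ and the highest weight object $a=(0^k,n^k)$. Define a word $C$ in the $\cF_i$ by repeating the following step $k$ times. Apply $\cF_k$ to turn the middle pair $(0,n)$ into $(1,n-1)$. Then use further $\cF_i$ to move the $1$ to the front past all $0$'s, and the $n-1$ to the back past all $n$'s. The word $C$ goes from $a$ to $(1^k,(n-1)^k)$. Let $C^*$ be the reversed word in the $\cE_i$.

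\begin{prop}\label{prop:link}
Up to overall shifts and the convention for positive crossings, the following hold.
\begin{enumerate}[(a)]
\item At the object $(1^k)$, the complex $\Phi(\cT_\beta)$ is the cube of resolutions of $\beta$, as defined by Blanchet for $n=2$ and by Khovanov for $n=3$.
\item For $S=\Bbbk$, the complex $\HOM\bigl(\one_a,\Phi(C^*\cT_\beta C)\bigr)$ computes the Khovanov homology ($n=2$) or the $\fsl_3$ homology ($n=3$) of the closure of $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $a_i=a_{i+1}=1$, all terms containing a higher divided power are sent to zero. The two remaining terms are the identity web and the web with one thick edge. The maps $\eta$ and $\eps'$ go to the zip and unzip foams, up to sign. These are the complexes assigned to crossings in \cite{Bl,Kh}.

(b) Once the edges labeled $n$ are deleted, the ladders of $C$ and $C^*$ each consist of $k$ nested arcs. For $n=3$ we therefore get Khovanov's complex for the closure of $\beta$.

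For $n=2$, applying $\HOM(\one_a,-)$ amounts to closing up the $k$ edges labeled $2$. Outside the braid we then have a fixed web whose edges labeled $1$ form the $k$ closing arcs. Two $\fgl_2$ webs with the same boundary and isotopic $1$-labeled parts are isomorphic~\cite{BHPW}, so this web may be replaced by plain arcs. The result is Blanchet's complex for the closure of $\beta$, whose homology is Khovanov homology \cite{Bl,BHPW}.
\end{proof}

\end{document}
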